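\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\law}{\stackrel{\mathcal{L}}{\longrightarrow}}
\newcommand{\Proof}{\noindent{\bf Proof }\ }
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{A CLT for the $L^{p}$ moduli of continuity of\\ local times of symmetric L\'evy processes}
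\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L^x_t$ be the local time of a symmetric L\'evy process whose exponent is regularly varying at infinity with index $1<\bb\le 2$. Let $\si^2(h)$ be the increment variance of the associated Gaussian process and $\eta$ an independent standard normal variable. We prove that for every $p>0$, as $h\to0$,
\begin{multline*}
\frac1{\sqrt h}\int\bigg\{\Big|\frac{L^{x+h}_t-L^x_t}{\si(h)}\Big|^p-E|\eta|^p\,(L^x_t+L^{x+h}_t)^{p/2}\bigg\}\,dx\\
\law c_{p,\bb}\Big(\int (L^x_t)^p\,dx\Big)^{1/2}\eta .
\end{multline*}
The same is proved with $|\cdot|^p$ replaced by an arbitrary Borel function of polynomial growth, and with convergence as a process in $t$. When $\bb>3/2$ one can replace $L^x_t+L^{x+h}_t$ by $2L^x_t$. For stable processes with $\bb\le3/2$ and $p\ne2$ one cannot, and we find the limit that results.
\end{abstract}

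\section{Introduction}

Marcus and Rosen \cite{lp} established a law of large numbers for the spatial increments of local times. Let $X$ be a real symmetric L\'evy process, started at $0$, with $Ee^{i\la X_t}=e^{-t\psi(\la)}$, where
\begin{equation}
\psi(\la)=A\la^2+\int(1-\cos\la z)\,\nu(dz).\label{psi}
\end{equation}
Let $L^x_t$ be its local time, normalized as an occupation density, and set
\begin{equation}
\si^2(h)=\frac2\pi\int_0^\infty\frac{1-\cos\la h}{\psi(\la)}\,d\la .
\end{equation}
For Brownian motion $A=1/2$ and $\si^2(h)=2h$. Under concavity and mild regularity assumptions on $\si^2$, they show that for $p\ge1$ and $-\infty\le a<b\le\infty$
\begin{equation}
\lim_{h\downarrow0}\int_a^b\Big|\frac{L^{x+h}_t-L^x_t}{\si(h)}\Big|^p\,dx=2^{p/2}E|\eta|^p\int_a^b(L^x_t)^{p/2}\,dx\qquad\mbox{a.s.}\label{lln}
\end{equation}
Throughout, $\eta$ is a standard normal variable independent of $X$, and integrals without limits are over the whole space.

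The first central limit theorem for (\ref{lln}) is the main result of Chen, Li, Marcus and Rosen \cite{CLMR}. For Brownian motion, with $\al_t=\int(L^x_t)^2\,dx$,
\begin{equation}
\frac{\int(L^{x+h}_t-L^x_t)^2\,dx-4ht}{h^{3/2}}\law\Big(\frac{64}3\Big)^{1/2}\sqrt{\al_t}\;\eta.\label{clmr}
\end{equation}
Other proofs are in \cite{HN1,R2}. This theorem has been extended in two directions.

For Brownian motion, the third power is treated by Rosen \cite{R3} and by Hu and Nualart \cite{HN2}, and all integer powers, with a more complicated centering, by Campese \cite{C}. The most general result is due to Campese, Lengert and Podolskij \cite{CLP}. At a fixed time, they replace the square by any $f\in C^1$ such that $f$ and $f'$ have polynomial growth. The proofs in \cite{C,CLP} depend on the fact that Brownian local time is a semimartingale in $x$.

For L\'evy processes, Marcus and Rosen \cite{MR} obtain the case $p=2$. They assume that $\psi$ is regularly varying, and in addition impose bounds on $\psi'$ and $\psi''$ and integrability conditions at the origin. We know of no central limit theorem for (\ref{lln}) when $p\ne2$ and $X$ has jumps.

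In this paper we obtain the theorem for all $p>0$. Our only assumption, which is in force from now on, is that
\begin{equation}
\mbox{$\psi$ is regularly varying at infinity with index }1<\bb\le2.\label{rv}
\end{equation}
Under (\ref{rv}) the local time is jointly continuous; see \cite[Chapter 9]{book}. Let $\{\eta_s\}$ be the centered stationary Gaussian process with covariance
\[
\varrho(s)=\tfrac12\big(|s+1|^{\bb-1}+|s-1|^{\bb-1}-2|s|^{\bb-1}\big).
\]

\begin{theorem}\label{theo-p}
For all $p>0$, $t\ge0$ and $-\infty\le a<b\le\infty$, as $h\to0$,
\begin{multline}
\frac1{\sqrt h}\int_a^b\bigg\{\Big|\frac{L^{x+h}_t-L^x_t}{\si(h)}\Big|^p-E|\eta|^p\,(L^x_t+L^{x+h}_t)^{p/2}\bigg\}\,dx\\
\law c_{p,\bb}\Big(\int_a^b (L^x_t)^p\,dx\Big)^{1/2}\eta,\label{cltp}
\end{multline}
where $c_{p,\bb}^2=2^p\int\mathrm{Cov}(|\eta_0|^p,|\eta_s|^p)\,ds\in(0,\infty)$.
\end{theorem}

This is a special case of the next theorem, which is an analogue for local times of the Breuer--Major theorem \cite{BM}. Let $H_n$ be the monic Hermite polynomials. For a real Borel function $f$ and $v,v'>0$ set
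\begin{gather*}
\bar f_n(v)=v^{-n/2}E\big(f(\sqrt v\,\eta)H_n(\eta)\big),\\
\Gamma_f(v,v')=\sum_{n\ge2}\frac{(v\wedge v')^n}{n!}\,\bar f_n(v)\bar f_n(v')\int\varrho^n(s)\,ds.
\end{gather*}
We put $\bar f_0(0)=f(0)$, $\Gamma_f(v,v')=0$ if $v\wedge v'=0$, and $L_t^{\pm\infty}=0$.

\begin{theorem}\label{theo-f}
Let $f$ be a Borel function with $|f(y)|\le C(1+|y|)^N$ for some $C$ and $N$, let $-\infty\le a<b\le\infty$, and set
\begin{equation}
Z_h(f;t)=\frac1{\sqrt h}\int_a^b\bigg\{f\Big(\frac{L^{x+h}_t-L^x_t}{\si(h)}\Big)-\bar f_0(L^x_t+L^{x+h}_t)\bigg\}\,dx.\label{Z}
\end{equation}
For small $h$ this process has a version that is continuous in $t$. As $h\to0$ it converges in law in $C(\R_+)$, jointly with $X$, to a process that, conditionally on $X$, is Gaussian with mean and covariance
\begin{equation}
\sqrt A\int_{L^a_t}^{L^b_t}\bar f_1(2\ell)\,d\ell\qquad\mbox{and}\qquad\int_a^b\Gamma_f(2L^x_s,2L^x_t)\,dx.\label{meancov}
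\end{equation}
\end{theorem}

The mean is zero if $f$ is even, if $A=0$, or if the integral is over the whole line. For Brownian motion $\int\varrho^n=2/(n+1)$. With $f(y)=y^2$ we find that the left-hand side of (\ref{clmr}) converges as a process to $(64/3)^{1/2}W(\al_t)$, where $W$ is an independent Brownian motion. With $f(y)=y^3$ we recover the constant $192$ of \cite{R3,HN2}. For Brownian motion, fixed $t$ and smooth $f$, (\ref{meancov}) is the limit found in \cite{CLP}. The powers $p\le1$ and indicator functions are not covered by \cite{CLP}.

The centering in (\ref{cltp}) is not the right-hand side of (\ref{lln}). Our last theorem shows that this cannot be avoided.

\begin{theorem}\label{theo-c}
Fix $t>0$ and $-\infty\le a<b\le\infty$.

{\rm(i)} If $\bb>3/2$, then replacing $L^x_t+L^{x+h}_t$ by $2L^x_t$ in (\ref{Z}) changes $Z_h(f;t)$ by a quantity that tends to zero in probability.

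{\rm(ii)} For $p>0$ let
\begin{align*}
N_h&=\int_a^b\Big|\frac{L^{x+h}_t-L^x_t}{\si(h)}\Big|^p\,dx-2^{p/2}E|\eta|^p\int_a^b(L^x_t)^{p/2}\,dx,\\
B_p&=\frac{p(2-p)}{16}\,2^{p/2}E|\eta|^p\int_a^b(L^x_t)^{p/2-1}1_{\{L^x_t>0\}}\,dx.
\end{align*}
Then $B_p$ is finite almost surely. If $\si^2(h)/\sqrt h\to\varkappa<\infty$, then
\[
\frac{N_h}{\sqrt h}\law\varkappa B_p+c_{p,\bb}\Big(\int_a^b (L^x_t)^p\,dx\Big)^{1/2}\eta .
\]
If $\si^2(h)/\sqrt h\to\infty$, then $N_h/\si^2(h)\to B_p$ in probability.
\end{theorem}

Thus for a stable process and $p\ne2$, the error in (\ref{lln}) is asymptotically mixed normal when $\bb>3/2$, acquires a bias when $\bb=3/2$, and is of the larger order $h^{\bb-1}$ when $\bb<3/2$. This is not seen at $p=2$, because $B_2=0$. The critical value corresponds to the Hurst index $(\bb-1)/2=1/4$, which is also critical for weighted quadratic variations of fractional Brownian motion \cite{NNT}. We do not treat asymmetric processes, the index $\bb=1$, or rates of convergence. Nor do we consider convergence as a process in $b$, which is obtained for Brownian motion in \cite{CLP}.

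\medskip
In Section \ref{sec-2} we derive Theorem \ref{theo-f} from five lemmas. Section \ref{sec-est} contains the estimates on which they rest. The principal one, Lemma \ref{lem-exp}, concerns $f(y)=e^{i\xi y}$ and is proved in Section \ref{sec-exp}. Lemma \ref{lem-LP} extends it to Borel functions and is proved in Section \ref{sec-LP}. The other three lemmas are proved in Section \ref{sec-three}, and Theorems \ref{theo-p} and \ref{theo-c} in Section \ref{sec-last}.

As in \cite{CLMR}, we use the method of moments at exponential times. In place of Kac's moment formula we use the Feynman--Kac formula. We multiply the interaction between each increment and the rest of the process by a complex parameter. Our centering makes the moment vanish when any one of these parameters is zero, so the Schwarz lemma gives a small factor for each increment. The passage from such a bound to a sum over pairings is a familiar one; see for example \cite{BM,AL}. To return to fixed times we use the Garsia--Rodemich--Rumsey inequality, which needs only moments that are integrated in time.

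\section{Proof of Theorem \ref{theo-f}}\label{sec-2}

We always take $h$ small and write $\si=\si(h)$. Constants $c,C>0$ may change from line to line. They do not depend on $h$, on the points $x_j$, or on the frequencies $\xi_j$ and $\La$ below. Set
\[
S^x_t=L^x_t+L^{x+h}_t,\quad D^x_t=\frac{L^{x+h}_t-L^x_t}{\si},\quad F_\xi(x,t)=e^{i\xi D^x_t}-e^{-\xi^2S^x_t/2}.
\]
For $|\xi|\si\le1$ we also define
\begin{gather*}
v_\xi=\frac{\xi^2}{1-\xi^2\si^2/4},\qquad\Theta_\xi(\ell)=\frac{e^{-v_\xi\ell}-1}{i\xi}\quad(\Theta_0=0),\\
Y_\xi(x,t)=\frac{\Theta_\xi(L^{x+h}_t)-\Theta_\xi(L^x_t)}{\si},\qquad F^*_\xi=F_\xi-Y_\xi .
\end{gather*}
The term $Y_\xi$ telescopes: for finite $a$ and $b$,
\begin{equation}
\int_a^bY_\xi(x,t)\,dx=\frac1\si\Big(\int_b^{b+h}-\int_a^{a+h}\Big)\Theta_\xi(L^x_t)\,dx.\label{tel}
\end{equation}

Let $0=T_0<T_1<\dots<T_k$, where the $T_l-T_{l-1}$ are exponential with rates $\al_l\ge1$, independent of each other and of $X$. We write $T$ for $T_1$ when $k=1$ and $\al_1=1$. Let
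\[
G=\prod_{l=1}^kg_l(X_{T_l}),\qquad g_l\in C_c(\R),
\]
and fix $l_1,\dots,l_m\in\{1,\dots,k\}$. Given $x_1,\dots,x_m$, we call $\{x_j,x_j+h\}$ the $j$-th pair, and set
\[
\rho_j=1\wedge\mathrm{dist}\Big(\{x_j,x_j+h\},\ \{0\}\cup\bigcup_{j'\ne j}\{x_{j'},x_{j'}+h\}\Big).
\]

\begin{lemma}\label{lem-exp}
Let $0<2\gamma_0<\bb\wedge(3-\bb)$. For all real $\xi_1,\dots,\xi_m$,
\begin{equation}
\Big|E\Big(G\prod_{j=1}^mF_{\xi_j}(x_j,T_{l_j})\Big)\Big|\le C\prod_{j=1}^m\Big(1\wedge\frac h{\rho_j}\Big)^{\gamma_0}.\label{e1}
\end{equation}
There is a $\de_m>0$, depending only on $m$ and $\psi$, such that when all $|\xi_j|\si\le\de_m$,
\begin{equation}
\Big|E\Big(G\prod_{j=1}^mF^*_{\xi_j}(x_j,T_{l_j})\Big)\Big|\le C\prod_{j=1}^m\Big(1\wedge\frac h{\rho_j}\Big)^{2\gamma_0}.\label{e2}
\end{equation}
\end{lemma}

We can always take $2\gamma_0=3/4$. When $\bb<2$ we can take $\gamma_0>1/2$.

Let $\varphi_1$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\La=2,4,8,\dots$ let $\varphi_\La(\xi)=\varphi_1(\xi/\La)-\varphi_1(2\xi/\La)$. Let $\|f\|_{(N)}=\sup_y|f(y)|(1+|y|)^{-N}$. For a smooth function $\xi\mapsto H_\xi$ set
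\[
\langle f,H\rangle_\La=\frac1{2\pi}\int f(y)\Big(\int e^{-i\xi y}\varphi_\La(\xi)H_\xi\,d\xi\Big)dy .
\]
For $H_\xi=e^{i\xi y'}$ this is the Littlewood--Paley piece of $f$, evaluated at $y'$, which we denote by $f^\La(y')$. For $H_\xi=e^{-\xi^2v/2}$ it is $Ef^\La(\sqrt v\eta)$. Define
\[
F^\La(x,t)=\begin{cases}\langle f,F^*_\cdot(x,t)\rangle_\La&\mbox{if }2\La\si\le\de_{64},\\ \langle f,F_\cdot(x,t)\rangle_\La&\mbox{otherwise.}\end{cases}
\]
This is a real continuous function of $(L^x_t,L^{x+h}_t)$. We take $h$ so small that $\La=1$ falls under the first case.

\begin{lemma}\label{lem-LP}
There are $\gamma\in(1/2,3/4]$ and $\tau\in(0,1/6]$ with the following property. Let $\omega(s)=s^{-1/3}$ for $s\le1$ and $\omega(s)=s^{-\gamma}$ for $s>1$. Then for $m=64$, $g\in C_c(\R)$ and all $N$ and $f$,
\[
\Big|E\Big(g(X_T)\prod_{j=1}^mF^\La(x_j,T)\Big)\Big|\le C_{N,g}\|f\|_{(N)}^m\La^{-\tau}\prod_{j=1}^m\omega(\rho_j/h).
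\]
\end{lemma}

In the next two lemmas $I$ is a fixed bounded interval. For a pairing $\PP$ of $\{1,\dots,m\}$, let $I(\PP,M)$ be the set of $x\in I^m$ such that $|x_j-x_{j'}|\le Mh$ for all $\{j,j'\}\in\PP$. (There are no pairings when $m$ is odd.)

\begin{lemma}\label{lem-int}
For all intervals $I'\subseteq I$,
\[
\int_{(I')^m}\prod_j\omega(\rho_j/h)\,dx\le C(h|I'|)^{m/2}.
\]
Moreover,
\[
\lim_{M\to\infty}\limsup_{h\to0}h^{-m/2}\int_{I^m\setminus\bigcup_\PP I(\PP,M)}\prod_j\omega(\rho_j/h)\,dx=0.
\]
\end{lemma}

Fix $t_0,R<\infty$ and let $\Omega_R=\{\sup_{t\le t_0}|X_t|\le R\}$.

\begin{lemma}\label{lem-tight}
Let $H$ be a real continuous function on $\R_+^2$ and set $\mu_t(I')=\int_{I'}H(L^x_t,L^{x+h}_t)\,dx$. Suppose that for all intervals $I'\subseteq I$,
\begin{equation}
\int_0^{t_0}E\big(1_{\Omega_R}\,\mu_t(I')^{64}\big)\,dt\le M^{64}|I'|^{32}.\label{hyp}
\end{equation}
Then, with $C$ independent of $H$,
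\[
E\Big(1_{\Omega_R}\sup_{s<t\le t_0}\frac{|\mu_t(I)-\mu_s(I)|}{(t-s)^{1/16}}\Big)\le CM.
\]
\end{lemma}

If $g\ge1_{[-R,R]}$, the left-hand side of (\ref{hyp}) is at most $e^{t_0}E(g(X_T)\mu_T(I')^{64})$. It can therefore be estimated by the first three lemmas.

\begin{lemma}\label{lem-loc}
Let $y_1,\dots,y_n$ be distinct and let $s_1,\dots,s_n\in\R$. Let $(W_j,W_j')$ be pairs of Brownian motions with correlation $\varrho(s_j)$, independent of each other, of $X$ and of the $T_l$. Then, jointly with all the $X_{T_l}$ and $L^{y_j}_{T_l}$,
\[
\big(D^{y_j}_{T_l},D^{y_j+hs_j}_{T_l}\big)_{j,l}\law\big(W_j(2L^{y_j}_{T_l}),W_j'(2L^{y_j}_{T_l})\big)_{j,l}.
\]
All moments of the variables on the left remain bounded.
\end{lemma}

Limit laws of this kind go back to Yor \cite{Yor} for Brownian motion and Rosen \cite{R1} for stable processes. We give a proof under (\ref{rv}).

\medskip
\noindent{\bf Proof of Theorem \ref{theo-f} } It suffices to consider $t\le t_0$. On $\Omega_R$, neither (\ref{Z}) nor (\ref{meancov}) changes if $[a,b]$ is intersected with $[-R-2,R+2]$. Since $P(\Omega_R)\to1$ as $R\to\infty$, we may assume that $I=[a,b]$ is bounded.

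\subsection{Trigonometric polynomials}\label{ss-trig}

Let $f(y)=\sum_\xi c_\xi e^{i\xi y}$ be a real-valued finite sum, so that $\bar f_n(v)=\sum c_\xi(i\xi)^ne^{-\xi^2v/2}$. Set
\[
Z^*_h(t)=h^{-1/2}\int_I\sum_\xi c_\xi F^*_\xi(x,t)\,dx.
\]
Since $h/\si^2\to A$ (see Section \ref{sec-est}), it follows from (\ref{tel}) that $Z_h(f;t)-Z^*_h(t)$ converges almost surely, locally uniformly in $t$, to the mean in (\ref{meancov}). By (\ref{e2}) and Lemmas \ref{lem-int} and \ref{lem-tight}, $Z_h^*$ is tight in $C(\R_+)$. We claim that
\begin{equation}
\lim_{h\to0}E\Big(G\prod_{j=1}^mZ^*_h(T_{l_j})\Big)=E\Big(G\sum_\PP\prod_{\{j,j'\}\in\PP}\int_I\Gamma_f\big(2L^y_{T_{l_j}},2L^y_{T_{l_{j'}}}\big)\,dy\Big).\label{mom}
\end{equation}

Write the expectation on the left as $h^{-m/2}$ times an integral over $I^m$. By (\ref{e2}) and Lemma \ref{lem-int} we may restrict the integral to $\bigcup_\PP I(\PP,M)$, provided we let $M\to\infty$ at the end. The integrand is bounded, and two different sets $I(\PP,M)$ overlap in measure $O(h^{m/2+1})$. So we may treat each pairing separately.

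For each $\{j,j'\}\in\PP$ substitute $x_j=y$ and $x_{j'}=y+hs$, with $|s|\le M$. The Jacobian cancels $h^{-m/2}$. At time $T_l$ we have $|F^*_\xi|\le2+2|\xi||D|$ and
\[
F^*_\xi(y+hs,T_l)=e^{i\xi D}-(1+i\xi D)e^{-\xi^2L^y_{T_l}}+o_P(1),\qquad D=D^{y+hs}_{T_l}.
\]
If $D$ is replaced by a centered normal variable of variance $2L^y_{T_l}$, the main term is $e^{i\xi D}$ with its Hermite components of orders $0$ and $1$ removed. Hence, by Lemma \ref{lem-loc}, for distinct $y$'s the integrand converges to the expectation of $G$ times the product over the pairs of
\[
\sum_{n\ge2}\frac{\varrho^n(s)(v\wedge v')^n}{n!}\bar f_n(v)\bar f_n(v'),\qquad v=2L^y_{T_{l_j}},\quad v'=2L^y_{T_{l_{j'}}}.
\]
This sum is at most $\varrho^2(s)\sup f^2$ in absolute value. Letting $h\to0$ and then $M\to\infty$ gives (\ref{mom}).

Let $(X,Z)$ be a limit point of $(X,Z_h^*)$. Let $\widetilde Z$ be, given $X$, centered Gaussian with the covariance in (\ref{meancov}). Applying (\ref{mom}) with $2m$ and $g_l^2$ gives uniform integrability. Therefore $E(G\prod Z(T_{l_j}))=E(G\prod\widetilde Z(T_{l_j}))$ for all rates $\al_l\ge1$. By the uniqueness of Laplace transforms, for almost every $t_1<\dots<t_k$,
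\[
E\Big(\prod_lg_l(X_{t_l})\prod_jZ(t_{l_j})\Big)=E\Big(\prod_lg_l(X_{t_l})\prod_j\widetilde Z(t_{l_j})\Big).
\]
This holds simultaneously for all monomials and all $g_l$ in a countable measure-determining family of nonnegative functions. The conditional variance of $\widetilde Z$ is bounded, so these moments determine the law. Thus $(X_{t_l},Z(t_l))_l$ and $(X_{t_l},\widetilde Z(t_l))_l$ have the same law for almost all $(t_l)$. Both processes are continuous in probability, so this holds for all $(t_l)$. This proves the theorem for trigonometric polynomials.

\subsection{Borel functions}

Write $[Z]=E(1_{\Omega_R}\sup_{t\le t_0}|Z(t)|)$. We first show that
\begin{equation}
[Z_h(f^\La;\cdot)]\le C\|f\|_{(N)}\La^{-\tau/64}.\label{piece}
\end{equation}
By Lemmas \ref{lem-LP}--\ref{lem-tight} this bound holds for $h^{-1/2}\int_IF^\La(x,\cdot)\,dx$. When $2\La\si\le\de_{64}$ we must add the contribution of (\ref{tel}). We have $|\partial_\xi^n\Theta_\xi(\ell)|\le C_n|\xi|^{-1-n}$ for $1\le|\xi|\le1/\si$, and $|\partial_\xi^n\Theta_\xi(\ell)|\le C_n(1+\ell)^{n+1}$ for $|\xi|\le2$. Integrating by parts in $\xi$, with $N$ an integer, gives
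\[
|\langle f,\Theta_\cdot(\ell)\rangle_\La|\le C\|f\|_{(N)}\La^{-1}(1+\ell)^{N+3}.
\]
Since $\sqrt h/\si$ and the moments of $L^x_{t_0}$ are bounded, (\ref{piece}) follows.

Consequently $\sum_\La Z_h(f^\La;\cdot)$ converges uniformly on $[0,t_0]$, almost surely, to a continuous process. We check that it is a version of $Z_h(f;\cdot)$. The partial sums $f^{\le\La}$ of $\sum f^\La$ are bounded in $\|\cdot\|_{(N)}$ and converge to $f$ at its Lebesgue points. This settles the case of continuous $f$. The integrand in (\ref{Z}) vanishes where $S^x_t=0$. So for general $f$ it is enough to show that the measure
\[
B\mapsto E\big(1_{\Omega_R}|\{x\in I:S^x_t>0,\ D^x_t\in B\}|\big)
\]
vanishes on each compact null set $B$. Take $f_n\in C_c(\R)$ decreasing to $1_B$, and keep $h$ fixed. For each $\La$, $f_n^\La\to0$ uniformly, so $[Z_h(f_n;\cdot)]\to0$ by (\ref{piece}) and dominated convergence. On the other hand $\sqrt hZ_h(f_n;t)\to|\{x\in I:S^x_t>0,\,D^x_t\in B\}|$. Hence the measure of $B$ is zero.

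Summing (\ref{piece}) gives $[Z_h(f;\cdot)]\le C_N\|f\|_{(N)}$ for every $N$. Since $f^{\le\La}$ is continuous and $\|f^{\le\La}\|_{(N)}<\infty$, there is a real trigonometric polynomial $P_\La$ with $\|P_\La-f^{\le\La}\|_{(N+1)}\le1/\La$. (Truncate, extend periodically with a long period, and use Fej\'er's theorem.) Then
\[
\lim_{\La\to\infty}\sup_h\,[Z_h(f;\cdot)-Z_h(P_\La;\cdot)]=0.
\]
Also $P_\La\to f$ almost everywhere, boundedly in $\|\cdot\|_{(N+1)}$. By the identity $\sum_nv^n\bar f_n(v)^2/n!=Ef^2(\sqrt v\eta)$ and dominated convergence, the mean and covariance (\ref{meancov}) for $P_\La$ converge almost surely to those for $f$. Tightness and the convergence of the finite-dimensional distributions now follow from Subsection \ref{ss-trig}.\qed

\section{Estimates for the potential density and the Dirichlet form}\label{sec-est}

We begin with some standard facts; see \cite{Ber,BGT,book}. The $\al$-potential density of $X$ is
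\[
u^\al(x)=\frac1\pi\int_0^\infty\frac{\cos\la x}{\al+\psi(\la)}\,d\la .
\]
The exponent $\psi$ is positive away from $0$, and $\psi(\la)\ge c\la^2$ on $[0,1]$. By Potter's bounds and the subadditivity of $\sqrt\psi$, for each $\de>0$
\begin{equation}
c(\la'/\la)^{\bb-\de}\le\psi(\la')/\psi(\la)\le C(\la'/\la)^{(\bb+\de)\wedge2},\qquad1\le\la\le\la'.\label{potter}
\end{equation}
The function $\si^2$ is regularly varying at $0$ with index $\bb-1$, and
\begin{equation}
\si^2(r)\asymp\frac1{r\psi(1/r)}\quad(0<r\le1),\qquad2(u^\al(0)-u^\al(r))\sim\si^2(r)\quad(r\to0).\label{sig}
\end{equation}
Since $\psi(\la)\ge A\la^2$ and $\psi(\la)/\la^2\to A$, a change of variables in the definition of $\si^2$ shows that $h/\si^2(h)\to A$.

Consider the complex bilinear form
\begin{align*}
\EE_\al(\phi,\chi)&=\frac1{2\pi}\int(\al+\psi(\la))\hat\phi(\la)\hat\chi(-\la)\,d\la\\
&=\al\int\phi\chi+A\int\phi'\chi'\\
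&\qquad+\frac12\iint(\phi(y+z)-\phi(y))(\chi(y+z)-\chi(y))\,\nu(dz)\,dy.
\end{align*}
Let $\HH$ be the Hilbert space with norm $\|\phi\|^2=\EE_1(\phi,\bar\phi)$. We write $\|\cdot\|_2$ for the norm in $L^2(dx)$. Elements of $\HH$ are continuous, and
\begin{equation}
\begin{gathered}
\EE_\al(u^\al(\cdot-y),\phi)=\phi(y),\qquad\sup|\phi|\le C\|\phi\|,\\
|\phi(y+r)-\phi(y)|\le\si(r)\|\phi\|.
\end{gathered}\label{rep}
\end{equation}
Thus the functionals
\[
s_x(\phi)=\frac{\phi(x)+\phi(x+h)}2,\qquad d_x(\phi)=\frac{\phi(x+h)-\phi(x)}\si
\]
have norms at most $C$ and $1$, respectively. Let $0<r\le1$. Rescaling a fixed smooth bump and using (\ref{potter}) and (\ref{sig}), we get a function $\phi$ with
\begin{equation}
\phi(y)=1,\qquad\phi=0\mbox{ off }(y-r,y+r),\qquad\|\phi\|^2\le C/\si^2(r).\label{bump}
\end{equation}
By the same two estimates, $\si^2(h)/\si^2(r)\le Ch/r$ when $r\le h$.

Let $\re a_j\ge0$ and $g\in L^2$, and set
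\[
\phi(y)=E^y\int_0^\infty e^{-\al t-\sum_ja_jL^{y_j}_t}g(X_t)\,dt .
\]
The Markov property gives $\phi=u^\al*g-\sum_ja_j\phi(y_j)u^\al(\cdot-y_j)$. By (\ref{rep}), $\phi$ is therefore the unique solution in $\HH$ of
\begin{equation}
\EE_\al(\phi,\chi)+\sum_ja_j\phi(y_j)\chi(y_j)=\int g\chi,\qquad\chi\in\HH.\label{FK}
\end{equation}
This is the form of the Feynman--Kac formula that we use.

The next lemma says that $d_x$ is almost represented by a function supported near $x$.

\begin{lemma}\label{lem-dip}
Let $\gamma_0$ be as in Lemma \ref{lem-exp}. There is a $K_0\ge8$ with the following property. Let $K_0h\le r\le1$ and $\ep=(h/r)^{\gamma_0}$. For each $x$ there is a real $\se\in\HH$, vanishing at distance $r/4$ or more from $x+h/2$, such that $s_x(\se)=0$, $d_x(\se)=1$ and, for each $\al\ge1$,
\begin{gather*}
\psi(1/r)\|\se\|_2^2\le C\ep^2,\qquad|\EE_\al(\se,\se)-1|\le C_\al\ep^2,\\
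|\EE_\al(\se,\phi)-d_x(\phi)|\le C_\al\ep\|\phi\|,\qquad\phi\in\HH.
\end{gather*}
\end{lemma}

\Proof Let $\kappa=\psi(1/r)$, which is bounded below, and let
\[
\su(y)=\big(u^\kappa(y-x-h)-u^\kappa(y-x)\big)/\si .
\]
This function is odd about $x+h/2$, and $\EE_\kappa(\su,\cdot)=d_x$. Set
\[
\Delta=1-d_x(\su)=\frac2{\pi\si^2}\int_0^\infty\frac{\kappa(1-\cos\la h)}{\psi(\la)(\kappa+\psi(\la))}\,d\la .
\]
Split the integral at $1/r$ and $1/h$. By (\ref{potter}) and (\ref{sig}), for small $\de$,
\[
\Delta\le C\frac{h^3\psi(1/h)}{r^3\psi(1/r)}+C\int_{1/r}^{1/h}(\la h)^{3-\bb-\de}(\la r)^{-\bb+\de}\,\frac{d\la}\la+C\frac{\psi(1/r)}{\psi(1/h)}\le C\ep^2.
\]
Choose $K_0$ so that $\Delta\le1/2$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}
\kappa\|\su\|_2^2\le\Delta,\qquad\Big|\kappa\int\su\phi\Big|\le\sqrt\Delta\,\|\phi\|.\label{d1}
\end{equation}

Let $0\le\vartheta\le1$ be even about $x+h/2$, with $|\vartheta'|\le8/r$, equal to $0$ within $r/8$ of this point and equal to $1$ beyond $r/4$. We use the standard localization identity
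\begin{align*}
\EE_\kappa(\vartheta\su,\vartheta\su)&=\EE_\kappa(\su,\vartheta^2\su)+A\int\su^2(\vartheta')^2\\
&\quad+\frac12\iint\su(y)\su(y+z)(\vartheta(y+z)-\vartheta(y))^2\,\nu(dz)\,dy,
\end{align*}
which is checked by expanding both sides. The first term on the right is $d_x(\vartheta^2\su)=0$. By (\ref{psi}) and (\ref{potter}),
\begin{equation}
\frac A{r^2}+\int\Big(1\wedge\frac{z^2}{r^2}\Big)\nu(dz)\le Cr\int_0^{1/r}\psi(\la)\,d\la\le C\psi(1/r).\label{tail}
\end{equation}
Hence $\EE_\kappa(\vartheta\su,\vartheta\su)\le C\kappa\|\su\|_2^2\le C\ep^2$.

Take $\se=(1-\vartheta)\su/(1-\Delta)$. It has the required support, $s_x(\se)=0$, $d_x(\se)=1$, and $\EE_\kappa(\se-\su,\se-\su)\le C\ep^2$. With (\ref{d1}) this gives the first and third estimates, since $\EE_\al(\su,\phi)-d_x(\phi)=(\al-\kappa)\int\su\phi$. The second follows from the first and the identity $\EE_\kappa(\se,\se)=1+\Delta+\EE_\kappa(\se-\su,\se-\su)$.\qed

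\begin{lemma}\label{lem-chain}
The following hold for any starting point of $X$.

{\rm(i)} Let $\NN$ be a finite set. Let $\GG$ be generated by $X_T$ and the sequence of points of $\NN$ visited before $T$, with immediate repetitions deleted. Let $N_y$ be the number of times $y$ occurs in this sequence. Given $\GG$, the $L^y_T$, $y\in\NN$, are independent, and $L^y_T$ is a sum of $N_y$ independent exponential variables with a nonrandom rate $q_y$. If no other point of $\NN$ lies in $(y-r,y+r)$, where $r\le1$, then $q_y\le C/\si^2(r)$.

{\rm(ii)} Conditionally on $S^x_T>0$, the variable $S^x_T$ is exponential with mean $u^1(0)+u^1(h)$, and $D^x_t=V(S^x_t)$ for $t\le T$. Here $V$ is a process independent of $S^x_T$, with $|V(s)|\le s/\si$ and
\begin{equation}
E\sup_{r\le s}|V(r)|^n\le C_ns^{n/2}\qquad\mbox{for all }n\ge1.\label{V}
\end{equation}
\end{lemma}

\Proof Kill $X$ at $T$ and change time by the inverse of $\sum_{y\in\NN}L^y$. The result is a Markov chain on $\NN$ with Green matrix $U=(u^1(y-y'))$, and hence with generator $-U^{-1}$. Its holding rate at $y$ is $q_y=(U^{-1})_{yy}$. By (\ref{rep}) this is the minimum of $\|\phi\|^2$ over functions equal to $1$ at $y$ and $0$ on the rest of $\NN$, so (\ref{bump}) gives the bound on $q_y$. A holding time at $y$ is the local time of the first excursion from $y$ that meets $\NN\setminus\{y\}$ or is killed. The excursions form a Poisson point process, so this local time is independent of that excursion. Together with the strong Markov property this gives (i).

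For $\NN=\{x,x+h\}$ the chain is killed at the same rate $1/(u^1(0)+u^1(h))$ in both states. It switches states at rate
\[
q=\frac{u^1(h)}{u^1(0)^2-u^1(h)^2}\sim\si^{-2}.
\]
So it is a chain $\varsigma_r\in\{-1,1\}$ stopped at an independent exponential time, and we take $V(s)=\si^{-1}\int_0^s\varsigma_r\,dr$. If $qs\le1$, (\ref{V}) follows from $|V(s)|\le s/\si$. If $qs>1$, apply the Burkholder--Davis--Gundy inequality to the martingale $\varsigma_s-\varsigma_0+2q\si V(s)$, whose quadratic variation is four times a Poisson process of rate $q$.\qed

\section{Proof of Lemma \ref{lem-exp}}\label{sec-exp}

We may assume that all $\xi_j\ne0$. Write $s_j$ and $d_j$ for $s_{x_j}$ and $d_{x_j}$. In (\ref{FK}) the functional $\exp(-vS^{x_j}_t/2-wD^{x_j}_t)$ corresponds to the form
\begin{multline}
Q_j^{v,w}(\phi,\chi)=v\,s_j(\phi)s_j(\chi)+\frac{v\si^2}4d_j(\phi)d_j(\chi)\\
+w\big(s_j(\phi)d_j(\chi)+d_j(\phi)s_j(\chi)\big).\label{Q}
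\end{multline}
Both $F_\xi$ and $F^*_\xi$ are linear combinations of such functionals. In the following table $F_\xi$ consists of the first two rows, and $F_\xi^*$ of all four. The last two columns give
\[
w^*=\frac w{1+v\si^2/4},\qquad v^*=v-ww^*,
\]
which are used in Subsection \ref{ss-van}.
\begin{equation}
\begin{array}{c|cc|cc}
\mbox{coefficient}&v&w&v^*&w^*\\ \hline
1&0&-i\xi&\xi^2&-i\xi\\
-1&\xi^2&0&\xi^2&0\\
-1/(i\xi\si)&v_\xi&v_\xi\si/2&\xi^2&\xi^2\si/2\\
1/(i\xi\si)&v_\xi&-v_\xi\si/2&\xi^2&-\xi^2\si/2
\end{array}\label{table}
\end{equation}

\subsection{Admissible parameters}\label{ss-adm}

Call $(v,w)\in\mathbb C^2$ admissible if $\re Q_j^{v,w}(\phi,\bar\phi)\ge-\|\phi\|^2/(4m)$ for all $\phi\in\HH$. For use in Section \ref{sec-LP} we allow complex $\xi$ in this subsection. There is a $\de_m\in(0,1/4]$ such that:
\begin{itemize}
\item[(a)] $(0,-i\xi)$ is admissible if $|\im\xi|\le2\de_m$;
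\item[(b)] $(\xi^2,0)$ is admissible if $|\im\xi|\le2\de_m(1+|\re\xi|)$;
\item[(c)] $(v_\xi,w)$ is admissible if $\xi$ is as in (b), $|\xi|\si\le2\de_m$ and $|w|\le2\de_m|\xi|$.
\end{itemize}
The boundedness of $s_j$ and $d_j$ gives (a). It also gives (b) and (c) when $|\xi|$ is below a small constant. For the remaining $\xi$, and $\de_m$ small, we have $\re\xi^2\ge0$, which gives (b). In case (c) we then have $\re v_\xi\ge|\xi|^2/2$, so that
\[
\re Q_j^{v_\xi,w}(\phi,\bar\phi)\ge\tfrac12|\xi|^2|s_j(\phi)|^2-4\de_m|\xi||s_j(\phi)||d_j(\phi)|\ge-8\de_m^2\|\phi\|^2.
\]

The large coefficients in the last two rows of (\ref{table}) cause no loss. Indeed, in case (c), $|v_\xi\si/2|$ is at most two thirds of $2\de_m|\xi|$. By Cauchy's formula, for any $\Pi$ holomorphic on the closed disc $|w|\le2\de_m|\xi|$,
\begin{equation}
\frac{\Pi(v_\xi\si/2)-\Pi(-v_\xi\si/2)}{i\xi\si}=-\frac{v_\xi}{2\pi\xi}\oint_{|w|=2\de_m|\xi|}\frac{\Pi(w)\,dw}{w^2-v_\xi^2\si^2/4}.\label{cauchy}
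\end{equation}
This is an integral over admissible parameters against a measure of total variation at most $C$.

\subsection{A holomorphic family}

Let $K\ge K_0$ be a constant, chosen below, and let $J=\{j:\rho_j\ge Kh\}$. For $j\in J$ let $\se_j$ and $\ep_j$ be given by Lemma \ref{lem-dip} with $x=x_j$ and $r=\rho_j$. The function $\se_j$ vanishes at $0$ and on the other pairs. For $j\ne j'$ the supports of $\se_j$ and $\se_{j'}$ are at least $(\rho_j\vee\rho_{j'})/2$ apart. So by (\ref{tail}) and Lemma \ref{lem-dip},
\begin{equation}
|\EE_\al(\se_j,\se_{j'})|\le\nu\big(|z|\ge(\rho_j\vee\rho_{j'})/2\big)\|\se_j\|_2\|\se_{j'}\|_2\le C\ep_j\ep_{j'}.\label{cross}
\end{equation}
For $z\in\mathbb C^J$ define
\begin{align*}
P_z\phi&=\phi+\sum_{j\in J}(z_j-1)d_j(\phi)\se_j,\\
\EE^z_\al(\phi,\chi)&=\EE_\al(P_z\phi,P_z\chi)+\sum_{j\in J}(1-z_j^2)d_j(\phi)d_j(\chi).
\end{align*}
At $z=\mathbf 1=(1,\dots,1)$ these are the identity and $\EE_\al$. Moreover
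\begin{align*}
(\EE^z_\al-\EE^0_\al)(\phi,\chi)&=\sum_{j}z_j\big(d_j(\phi)\EE_\al(\se_j,P_0\chi)+d_j(\chi)\EE_\al(\se_j,P_0\phi)\big)\\
&\quad+\sum_{j,j'}z_jz_{j'}d_j(\phi)d_{j'}(\chi)\big(\EE_\al(\se_j,\se_{j'})-1_{\{j=j'\}}\big).
\end{align*}
Let $\mathbb D$ be the polydisc $|z_j|\le c_0/\ep_j$, $j\in J$, where $c_0\le1$. Since $d_j(P_0\phi)=0$, Lemma \ref{lem-dip} and (\ref{cross}) show that this form has norm at most $Cc_0$ on $\mathbb D$. Choose $c_0$ so that $Cc_0\le1/8$ for $\al=\al_1,\dots,\al_k$. Then choose $K$ so that $\mathbf 1\in\mathbb D$. For $z\in\mathbb D$ we now have
\[
|(\EE_\al^z-\EE_\al)(\phi,\chi)|\le\tfrac14\|\phi\|\|\chi\|,\qquad\|P_z\phi\|_2+|P_z\phi(0)|\le C\|\phi\|.
\]

Suppose that admissible parameters $(v_j,w_j)$ are given for each $j\le m$. Define $\RR^z_lg=P_z\phi$, where $\phi\in\HH$ solves
\begin{equation}
\EE^z_{\al_l}(\phi,\chi)+\sum_{j:\,l_j\ge l}Q_j^{v_j,w_j}(\phi,\chi)=\int gP_z\chi,\qquad\chi\in\HH.\label{defR}
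\end{equation}
At $\chi=\bar\phi$ the real part of the left-hand side is at least $\|\phi\|^2/2$. By the Lax--Milgram theorem $\phi$ exists and is unique, and $\|\RR^z_lg\|_2+|\RR^z_lg(0)|\le C\|g\|_2$. Therefore
\begin{equation}
\Pi(z)=\al_1\cdots\al_k\,\RR^z_1\big(g_1\RR^z_2(g_2\cdots\RR^z_kg_k)\big)(0)\label{Pi}
\end{equation}
is holomorphic in $z$ and in the parameters, and $|\Pi(z)|\le C$ on $\mathbb D$.

Let $\Phi(z)$, respectively $\Phi^*(z)$, be the sum of the expressions (\ref{Pi}) obtained by choosing for each $j$ one of the first two rows, respectively one of the four rows, of (\ref{table}) with $\xi=\xi_j$, and multiplying by the coefficients. By (\ref{FK}) and the Markov property, $\Phi(\mathbf 1)$ and $\Phi^*(\mathbf 1)$ are the expectations in (\ref{e1}) and (\ref{e2}). By Subsection \ref{ss-adm},
\begin{equation}
|\Phi(z)|\le C,\qquad|\Phi^*(z)|\le C,\qquad z\in\mathbb D.\label{bdd}
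\end{equation}

\subsection{Vanishing at $z_j=0$}\label{ss-van}

Fix $j\in J$, the other coordinates of $z$, and the parameters of the other pairs. Let $(v,w)$ be a row of (\ref{table}) and let $l\le l_j$. Write the solution of (\ref{defR}) as $\phi=\phi_0+\la\se_j$, with $d_j(\phi_0)=0$. On $\ker d_j$ define
\[
\ell(\chi)=\EE_{\al_l}(\se_j,P_z\chi),\qquad\mathcal B=\EE^z_{\al_l}+\sum_{j'\ne j:\,l_{j'}\ge l}Q_{j'}^{v_{j'},w_{j'}}.
\]
On this subspace $P_z$, $\ell$ and $\mathcal B$ do not depend on $z_j$, $v$ or $w$. Testing (\ref{defR}) with $\se_j$, and then with $\chi\in\ker d_j$, gives
\begin{gather*}
\big(1+v\si^2/4+O(z_j^2)\big)\la+ws_j(\phi_0)=z_j\Big(\int g\se_j-\ell(\phi_0)\Big),\\
\mathcal B(\phi_0,\chi)+vs_j(\phi_0)s_j(\chi)+\la\big(ws_j(\chi)+z_j\ell(\chi)\big)=\int gP_z\chi .
\end{gather*}
(The $O$ terms here refer to $z_j\to0$ with everything else fixed. No uniformity is needed.) Eliminating $\la$ we get
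\begin{multline*}
\mathcal B(\phi_0,\chi)+v^*s_j(\phi_0)s_j(\chi)\\
=\int gP_z\chi+z_jw^*\Big\{s_j(\phi_0)\ell(\chi)+\Big(\ell(\phi_0)-\int g\se_j\Big)s_j(\chi)\Big\}+O(z_j^2),
\end{multline*}
and
\[
P_z\phi=P_z\phi_0-z_jw^*s_j(\phi_0)\se_j+O(z_j^2).
\]
In all four rows $v^*=\xi_j^2$. So the form $\mathcal B+v^*s_j\otimes s_j$ is coercive on $\ker d_j$ and is the same for each row. It follows that, as operators from $L^2$ to $\HH$,
\[
\RR^z_l=\RR_{l,0}+z_jw^*\RR_{l,1}+O(z_j^2),
\]
where $\RR_{l,0}$ and $\RR_{l,1}$ do not depend on the row. For $l>l_j$ the same calculation with $v=w=0$ gives $\RR^z_l=\RR_{l,0}+O(z_j^2)$. Consequently
\[
\Pi(z)=\Pi_0+z_jw^*\Pi_1+O(z_j^2),
\]
with $\Pi_0$ and $\Pi_1$ independent of the row.

In (\ref{table}) the first two coefficients sum to zero, and so do all four. The sum of the four coefficients multiplied by $w^*$ is $-i\xi-\xi^2/(i\xi)=0$. Thus $\Phi$ is divisible by $z_j$, and $\Phi^*$ by $z_j^2$, for every $j\in J$. Apply the maximum principle on $\mathbb D$ to $\Phi/\prod z_j$ and $\Phi^*/\prod z_j^2$. By (\ref{bdd}),
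\[
|\Phi(\mathbf 1)|\le C\prod_{j\in J}\ep_j,\qquad|\Phi^*(\mathbf 1)|\le C\prod_{j\in J}\ep_j^2 .
\]
Since $h/\rho_j>1/K$ for $j\notin J$, this proves (\ref{e1}) and (\ref{e2}).\qed

\section{Proof of Lemma \ref{lem-LP}}\label{sec-LP}

We may assume that all $\rho_j>0$. Set $\theta_j=(1\wedge\rho_j/h)^{1/2}$ and $M_j=1+\theta_j\La$. For $\xi\in(\operatorname{supp}\varphi_\La)^m$ let
\[
\Psi(\xi)=E\Big(g(X_T)\prod_{j=1}^mF^*_{\xi_j}(x_j,T)\Big)\qquad\mbox{if }2\La\si\le\de_m,
\]
and let $\Psi$ be the same expression with $F$ in place of $F^*$ otherwise. On this set $1+\theta_j|\xi_j|\asymp M_j$. We prove three estimates. For all multi-indices $n$, and some $\gamma_1\in(1/2,3/4]$ depending only on $\bb$,
\begin{align}
|\partial^n\Psi(\xi)|&\le C_n\prod_jM_j^{-n_j},\label{P1}\\
|\Psi(\xi)|&\le CM_1^{-1/2},\label{P2}\\
|\Psi(\xi)|&\le C\prod_j(1\wedge h/\rho_j)^{\gamma_1}.\label{P3}
\end{align}

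\subsection{Proof of (\ref{P1})}

Fix $\xi^0\in(\operatorname{supp}\varphi_\La)^m$. By Cauchy's estimates it suffices to extend $\Psi$ to a holomorphic function, bounded by $C$, on the polydisc
\[
|\xi_j-\xi^0_j|\le c_1(1+\theta_j|\xi^0_j|),\qquad j=1,\dots,m,
\]
for a small constant $c_1$. Expand $\Psi$ according to (\ref{table}) and use (\ref{cauchy}). Each term is then $\phi(0)$, where $\phi$ solves $(\EE_1+\sum_jQ_j^{v_j,w_j})(\phi,\chi)=\int g\chi$. We need only show that these forms are invertible, with uniformly bounded inverses. (The singularities at $\xi_j=0$ are then removable.)

By (a)--(c), all the parameters that occur are admissible, except possibly those of the form $(0,-i\xi_j)$ with $\theta_j|\xi^0_j|>1$. Let $J'$ be the set of these indices. For $j\in J'$ we have $|\xi^0_j/\xi_j-1|\le Cc_1\theta_j$. By (\ref{bump}) with $r=\rho_j\wedge h$, there is a function $\tilde\se_j$ that equals $-\si/2$ at $x_j$, $\si/2$ at $x_j+h$ and $0$ on the other pairs, with $\|\tilde\se_j\|\le C/\theta_j$. Set
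\[
\mathcal M\phi=\phi+\sum_{j\in J'}(\xi^0_j/\xi_j-1)\,d_j(\phi)\,\tilde\se_j .
\]
This operator is within $Cc_1$ of the identity. It multiplies $d_j$ by $\xi_j^0/\xi_j$ for $j\in J'$, and leaves all the $s_j$ and the other $d_j$ unchanged. Substitute $\mathcal M\phi$ and $\mathcal M\chi$ for $\phi$ and $\chi$. By (\ref{Q}) this replaces $(0,-i\xi_j)$ by the admissible parameters $(0,-i\xi^0_j)$ for $j\in J'$, leaves the other $Q_j$ unchanged, and changes $\EE_1$ by a form of norm at most $Cc_1$. For small $c_1$ the resulting form is coercive with constant $1/2$. This proves (\ref{P1}).

\subsection{Proof of (\ref{P2}) and (\ref{P3})}

Apply Lemma \ref{lem-chain}(i) to the $2m$ points of the pairs. If $y$ belongs to the $j$-th pair, then $\si^2q_y\le C/\theta_j^2$, and
\[
|E(e^{\pm i\xi L^y_T/\si}\,|\,\GG)|=\Big(1+\frac{\xi^2}{\si^2q_y^2}\Big)^{-N_y/2},\quad E(e^{-\zeta L^y_T}\,|\,\GG)=\Big(1+\frac\zeta{q_y}\Big)^{-N_y}.
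\]
Let $\zeta_j=c\min(\theta_j^2\xi_j^2,|\xi_j|/\si)$, with $c$ small, and let $U_j=e^{-\zeta_jS^{x_j}_T}1_{\{S^{x_j}_T>0\}}$. We have $\sqrt{1+s^2}\ge1+(s^2\wedge s)/3$ for $s\ge0$, and $F_{\xi_j}(x_j,T)=0$ on the $\GG$-measurable event $\{S^{x_j}_T=0\}$. Therefore
\begin{equation}
|E(F_{\xi_j}(x_j,T)\,|\,\GG)|\le2E(U_j\,|\,\GG).\label{dom}
\end{equation}

Next, bound $U_j$ by the sum of $e^{-\zeta_jL^y_T}1_{\{L^y_T>0\}}$ over the two points $y$ of the pair. Given $J\subseteq\{1,\dots,m\}$, apply Lemma \ref{lem-chain}(i) to a set consisting of one point from each pair with index in $J$. Denote the rates for this set by $q'_y$. Each point contributes a factor of at most $q'_y/(q'_y+\zeta_j)$, so
\begin{equation}
EU_1\le\frac C{1+\zeta_1}\le\frac C{M_1},\qquad E\prod_{j\in J}U_j\le C\prod_{j\in J}\frac1{\zeta_j\si^2(\rho_j)}.\label{U}
\end{equation}

We also need the estimate
\begin{equation}
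E|Y_\xi(x,T)|^n\le C_n(1+\xi^2)^{-1},\qquad|\xi|\si\le1,\quad n\ge1.\label{Y}
\end{equation}
To obtain it, condition on $S^x_T=s>0$ and use Lemma \ref{lem-chain}(ii). Then
\[
|Y_\xi|\le2|\xi||V(s)|e^{-\xi^2(s-\si|V(s)|)/2}\le2|\xi||V(s)|\big(e^{-\xi^2s/4}+1_{\{\si|V(s)|>s/2\}}\big).
\]
By (\ref{V}) the event in the indicator has probability at most $C_l(\si^2/s)^l\le C_l(\xi^2s)^{-l}$ for every $l$. Hence the conditional $n$-th moment of $|Y_\xi|$ is at most $C_n(1+\xi^2s)^{-2}$. Integrating against the exponential law of $S^x_T$ gives (\ref{Y}).

In particular the product of the factors with $j\ge2$ in the definition of $\Psi$ is bounded in $L^2$. Given $\GG$, it is independent of $F_{\xi_1}(x_1,T)$. By (\ref{dom}) and the Cauchy--Schwarz inequality,
\[
|\Psi|\le C(EU_1)^{1/2}+C\big(E|Y_{\xi_1}(x_1,T)|^2\big)^{1/2},
\]
where the second term is present only when $2\La\si\le\de_m$. Now (\ref{P2}) follows from (\ref{U}) and (\ref{Y}).

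When $2\La\si\le\de_m$, (\ref{P3}) follows from (\ref{e2}). When $2\La\si>\de_m$ and $\bb<2$, it follows from (\ref{e1}). Suppose that $2\La\si>\de_m$ and $\bb=2$. For $j$ in $J=\{j:\rho_j\ge h\}$ we have $\zeta_j\ge c/\si^2$. Conditional independence, (\ref{dom}) and (\ref{U}) give
\[
|\Psi|\le C\prod_{j\in J}\frac{\si^2(h)}{\si^2(\rho_j)}\le C\prod_{j\in J}\Big(\frac h{\rho_j}\Big)^{3/4},
\]
which is (\ref{P3}) in this case.

\subsection{Completion of the proof}

What remains is a weighted form of the classical Carlson--Beurling argument. By Fubini's theorem the expectation in Lemma \ref{lem-LP} equals $\int\mathcal K(y)\prod_jf(y_j)\,dy$, where
\[
\mathcal K(y)=(2\pi)^{-m}\int e^{-i\xi\cdot y}\,\Psi(\xi)\prod_j\varphi_\La(\xi_j)\,d\xi .
\]
(For fixed $h$ and $\La$, the $\xi$-derivatives of $F_\xi$ and $F^*_\xi$ are bounded by polynomials in the local times. This justifies the interchange.)

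Let $\mathcal W(y)=\prod_j(1+M_j|y_j|)$. By Plancherel's theorem $\|\mathcal K\|_2\le C\La^{m/2}\sup|\Psi|$, and by (\ref{P1}), $\|\mathcal K\mathcal W^l\|_2\le C_l\La^{m/2}$ for every $l$. For $0<\tau<1$, H\"older's inequality gives
\begin{align*}
\int|\mathcal K|\mathcal W^N&\le\|\mathcal W^{-1}\|_2\,\|\mathcal K\|_2^{1-\tau}\,\|\mathcal K\mathcal W^{(N+1)/\tau}\|_2^\tau\\
&\le C(\sup|\Psi|)^{1-\tau}\prod_j(\La/M_j)^{1/2}\le C(\sup|\Psi|)^{1-\tau}\prod_j\theta_j^{-1/2}.
\end{align*}
Choose $\tau\le1/6$ so small that $\gamma=\gamma_1(1-3\tau)>1/2$. Use (\ref{P2}) to the power $2\tau$ and (\ref{P3}) to the power $1-3\tau$. We get
\[
\int|\mathcal K|\mathcal W^N\le C\La^{-\tau}\prod_j\theta_j^{-2/3}(1\wedge h/\rho_j)^\gamma=C\La^{-\tau}\prod_j\omega(\rho_j/h).
\]
Since $\prod_j|f(y_j)|\le\|f\|_{(N)}^m\mathcal W^N(y)$, the lemma follows.\qed

\section{Proofs of Lemmas \ref{lem-int}--\ref{lem-loc}}\label{sec-three}

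\noindent{\bf Proof of Lemma \ref{lem-int} } Let $\tilde\omega(s)=\sum_{n=-1}^1\omega(|s+n|)$. This function is in $L^2(\R)$, because $1/3<1/2<\gamma$. We have
\[
\omega(\rho_j/h)\le\big(h^\gamma+\tilde\omega(x_j/h)\big)+\sum_{j'\ne j}\tilde\omega\big((x_j-x_{j'})/h\big).
\]
Uniformly in the other variables, the integral of each term over $x_j\in I'$ is at most
\[
\iota=C\min\big(\sqrt{h|I'|},\,h^\gamma\big).
\]

Expand the product over $j$. Each term corresponds to a directed graph in which each $j$ has one outgoing edge, which leads either to a root or to some $j'\ne j$. Successively integrate out the vertices that have no incoming edge. Each contributes at most $\iota$, and what remains is a union of disjoint cycles. In a cycle of length $l$, integrate one variable by the Cauchy--Schwarz inequality, which gives $h\|\tilde\omega\|_2^2$, and then integrate along the remaining path. The cycle contributes at most $Ch|I'|\iota^{l-2}$. This gives the first assertion.

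Since $\iota=o(\sqrt h)$, the only terms that are not $o(h^{m/2})$ are those whose graph consists entirely of cycles of length two. Such a graph is a pairing $\PP$. The integral of its term outside $I(\PP,M)$ is at most $Ch^{m/2}\int_{|s|>M}\tilde\omega^2(s)\,ds$. This gives the second assertion.\qed

\noindent{\bf Proof of Lemma \ref{lem-tight} } Let $K_t=\sup_{I'\subseteq I}|\mu_t(I')|/|I'|^{1/4}$. Apply Kolmogorov's continuity criterion in the space variable, on the finite measure space $[0,t_0]\times\Omega_R$. By (\ref{hyp}),
\[
\int_0^{t_0}E(1_{\Omega_R}K_t^{64})\,dt\le CM^{64}.
\]

Fix $s<t\le t_0$ and let $r=\sqrt{t-s}$. Starting at time $s$, consider the successive times at which $X$ has moved by more than $r$ since the previous such time. The gaps between them are independent and identically distributed. By L\'evy's inequality, the truncation inequality for characteristic functions, and the bound $\psi(\la)\le C(1+\la^2)$,
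\[
P\Big(\sup_{u\le cr^2}|X_u|>r\Big)\le1/2
\]
for a small constant $c$. Hence $X[s,t]$ is covered by $n_{s,t}$ closed intervals of length $2r$, where each moment of $n_{s,t}$ is bounded uniformly in $s$ and $t$.

Outside these intervals $L^x_t=L^x_s$. So the integrands of $\mu_t$ and $\mu_s$ agree outside a union of $2n_{s,t}$ intervals of length $2r$. This set is a disjoint union of at most $2n_{s,t}$ intervals of length at most $2r$. Therefore
\[
|\mu_t(I)-\mu_s(I)|\le Cn_{s,t}(t-s)^{1/8}(K_s+K_t).
\]
By the Cauchy--Schwarz inequality $E(1_{\Omega_R}\mathcal J)\le CM^{32}$, where
\[
\mathcal J=\int_0^{t_0}\!\!\int_0^{t_0}\frac{|\mu_t(I)-\mu_s(I)|^{32}}{|t-s|^4}\,ds\,dt.
\]
The function $t\mapsto\mu_t(I)$ is continuous. For such a function the Garsia--Rodemich--Rumsey inequality \cite{GRR} states that $|\mu_t(I)-\mu_s(I)|^{32}\le C\mathcal J|t-s|^2$ for all $s,t\le t_0$. This completes the proof.\qed

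\noindent{\bf Proof of Lemma \ref{lem-loc} } The moment bounds follow from Lemma \ref{lem-chain}(ii) and the Markov property. Fix $\al\ge1$, $a_j\ge0$ and real $\xi_j,\xi_j'$, and set
\[
\mu_j=\xi_jd_{y_j}+\xi_j'd_{y_j+hs_j},\qquad v_j=\xi_j^2+(\xi_j')^2+2\xi_j\xi_j'\varrho(s_j).
\]
Let $g_h\to g$ in $L^2$, and let $\phi_h$ solve
\begin{equation}
\EE_\al(\phi_h,\chi)+\sum_j\big(a_j\phi_h(y_j)\chi(y_j)-i\mu_j(\phi_h\chi)\big)=\int g_h\chi,\qquad\chi\in\HH.\label{loc}
\end{equation}
We show that $\phi_h$ converges locally uniformly to the solution of (\ref{FK}) with coefficients $a_j+v_j$. Applying this successively on the $k$ time intervals, as in (\ref{Pi}), we see that the joint Fourier--Laplace transforms of the increments of the $D$'s and $L$'s, weighted by any $G$, converge to those of the stated limit. With the moment bounds this proves the lemma.

Taking $\chi=\bar\phi_h$ in (\ref{loc}) shows that $\phi_h$ is bounded in $\HH$. By (\ref{rep}), along a subsequence $\phi_h\to\phi$ weakly in $\HH$ and locally uniformly. We have $d_x(\phi\chi)=s_x(\phi)d_x(\chi)+d_x(\phi)s_x(\chi)$. Hence for any family $\chi_h$ bounded in $\HH$,
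\begin{equation}
\mu_j(\phi_h\chi_h)=\phi(y_j)\mu_j(\chi_h)+\chi_h(y_j)\mu_j(\phi_h)+o(1).\label{prod}
\end{equation}

Define $\su_j$ by $\EE_\al(\su_j,\cdot)=\mu_j$. By (\ref{sig}) and the regular variation of $\si^2$, $\mu_j(\su_j)\to v_j$. Apply Lemma \ref{lem-dip} with a small fixed $r$. It shows that $\su_j$ is within $o(1)$ in $\HH$ of a function that vanishes near the other $y_{j'}$ and tends to zero in $L^2$. So $\mu_{j'}(\su_j)\to0$ for $j'\ne j$, and $\|\su_j\|_2\to0$. By equicontinuity, $\sup|\su_j|\to0$ as well.

Taking $\chi=\su_j$ in (\ref{loc}) and using (\ref{prod}), we get $\mu_j(\phi_h)\to iv_j\phi(y_j)$. Now let $\chi$ be a fixed Schwartz function, so that $\mu_j(\chi)=O(h/\si)\to0$. By (\ref{prod}), $-i\mu_j(\phi_h\chi)\to v_j\phi(y_j)\chi(y_j)$. Thus $\phi$ solves the required equation. Its solution is unique, so the whole family converges.\qed

\section{Proofs of Theorems \ref{theo-p} and \ref{theo-c}}\label{sec-last}

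\noindent{\bf Proof of Theorem \ref{theo-p} } Take $f(y)=|y|^p$ in Theorem \ref{theo-f}. Then $\bar f_0(v)=E|\eta|^pv^{p/2}$, and $\bar f_n=0$ for odd $n$. The Hermite expansion of $|\cdot|^p$ gives
\[
\Gamma_f(v,v)=v^p\int\mathrm{Cov}(|\eta_0|^p,|\eta_s|^p)\,ds .
\]
This is finite because $\varrho\in L^2$. It is positive because only even $n$ contribute and $E(|\eta|^pH_2(\eta))=pE|\eta|^p\ne0$.\qed

For Theorem \ref{theo-c} we need to control the points at which the local time is small but positive. For Brownian motion an estimate like (\ref{small}) is used in \cite{CLP}.

\begin{lemma}\label{lem-small}
Fix $t>0$, $0<\de<1$ and a bounded interval $I$. For all $v>0$,
\begin{gather}
\int P(0<L^x_t\le v)\,dx\le Cv,\label{small}\\
\int_IE\big(\si^2(D^x_t)^2;\,0<S^x_t\le v\big)\,dx\le C\min(v^2,\si^2v)\,v^{1-\de}.\label{small2}
\end{gather}
\end{lemma}

\Proof Let $r(t)=\int E(e^{-L^x_t/v};L^x_t>0)\,dx$. At an exponential time of rate $\al$, the local time at $x$ is positive with probability $u^\al(x)/u^\al(0)$, and is then exponential with mean $u^\al(0)$. Hence
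\[
\int_0^\infty e^{-\al t}r(t)\,dt=\frac1{\al u^\al(0)}\cdot\frac v{\al(v+u^\al(0))}.
\]
The inverse local time at $0$ is a subordinator with exponent $1/u^\al(0)$ and no drift. So the first factor is the Laplace transform of a nonincreasing function $r_1$, the tail of its L\'evy measure plus its killing rate. The second factor is the transform of the nonincreasing function $r_2(t)=Ee^{-L^0_t/v}$. Splitting the convolution at $t/2$, we get for almost all $t$
\[
r(t)=r_1*r_2(t)\le\frac4t\int_0^tr_1\int_0^tr_2\le\frac{4e^{2t}}{t}\,\frac v{u^1(0)^2}.
\]
By Fatou's lemma $r$ is lower semicontinuous, so the final bound holds for every $t$. This gives (\ref{small}).

The event $\{T>t\}$ is independent of $X$ and has probability $e^{-t}$. By Lemma \ref{lem-chain}(ii) and H\"older's inequality, the integrand in (\ref{small2}) is therefore at most $C\min(v^2,\si^2v)P(0<S^x_t\le v)^{1-\de}$. Now use Jensen's inequality on $I$ and (\ref{small}).\qed

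\noindent{\bf Proof of Theorem \ref{theo-c} } As before we may assume that $I=[a,b]$ is bounded. Write $S=S^x_t$ and $D=D^x_t$, so that $2L^x_t=S-\si D$ and $2L^{x+h}_t=S+\si D$. A translation of the variable of integration gives, almost surely,
\begin{equation}
\int_I\big(\bar f_0(S)-\bar f_0(2L^x_t)\big)\,dx=\int_I\Xi(x)\,dx+O(h),\label{Xi}
\end{equation}
where
\[
\Xi=\bar f_0(S)-\tfrac12\bar f_0(S+\si D)-\tfrac12\bar f_0(S-\si D).
\]

(i) On an event of probability close to one, $\sup_x2L^x_t\le v_0$ for some constant $v_0$. On $(0,v_0]$ we have $|\bar f_0|\le C$ and $|\bar f_0''(v)|=|\bar f_4(v)|/4\le Cv^{-2}$. Use Taylor's formula when $\si|D|\le S/2$, and the bound on $\bar f_0$ otherwise. This gives $|\Xi|\le C\si^2D^2S^{-2}1_{\{S>0\}}$. By (\ref{small2}), the expectation of $\int_I|\Xi|$ on this event is at most
\[
C\sum_{v=v_0,\,v_0/2,\,\dots}\min(1,\si^2/v)\,v^{1-\de}\le C\si^{2-2\de}.
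\]
When $\bb>3/2$ and $\de$ is small, this is $o(\sqrt h)$.

(ii) The finiteness of $B_p$ follows from (\ref{small}). Now $\bar f_0(v)=E|\eta|^pv^{p/2}$, and as in (i), $|\Xi|\le C\si^2D^2S^{p/2-2}1_{\{S>0\}}$. Let $0\le\vartheta\le1$ be continuous, equal to $0$ on $[0,v_0/2]$ and equal to $1$ on $[v_0,\infty)$, where $v_0$ is now small. By (\ref{small2}) with $\de<p/2$,
\[
\si^{-2}E\int_I|\Xi|\,(1-\vartheta(S))\,dx\le Cv_0^{p/2-\de}.
\]

Uniformly in $x$ we have $\si D\to0$ and $S\to2L^x_t$. By Theorem \ref{theo-p} with $p=2$, applied to subintervals, the measures $D^2\,dx$ on $I$ converge weakly to $2L^x_t\,dx$ in probability. So Taylor's formula gives
\[
\si^{-2}\int_I\Xi\,\vartheta(S)\,dx\longrightarrow-\int_I\bar f_0''(2L^x_t)\,\vartheta(2L^x_t)\,L^x_t\,dx
\]
in probability. As $v_0\to0$ the right-hand side tends to $B_p$. By (\ref{Xi}) we conclude that
\[
N_h=\sqrt h\,Z_h(|\cdot|^p;t)+\si^2(h)\big(B_p+o_P(1)\big)+O(h).
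\]
Both assertions follow, since the convergence in Theorem \ref{theo-f} is joint with $X$.\qed

\end{document}
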